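\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{openproblem}{Open Problem}[section]
\newcommand{\eps}{\varepsilon}

\title{Advice Complexity of Near-Optimal Online Graph Exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online exploration of weighted undirected graphs in the model of Kalyanasundaram and Pruhs. An agent discovers the edges at a vertex by visiting that vertex, and it has to visit all $n$ vertices and return to its start as cheaply as possible. Dobrev, Kr\'alovi\v{c} and Markou showed in 2012 that an optimal tour requires $\Omega(n\log n)$ bits of advice, whereas $O(n)$ bits give competitive ratio $6+\eps$. This left open how close to the optimum linear advice can get.

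We show that it gets arbitrarily close. For every $\eps\in(0,1/2]$ we give a strictly $(1+\eps)$-competitive algorithm that reads $O(n\log(1/\eps))$ bits on every graph with nonnegative weights. We also prove a matching lower bound, which holds on unweighted graphs. Hence the advice complexity of ratio $1+\eps$ is $\Theta(n\log\min\{n,1/\eps\})$ for all $\eps\le 2^{-7}$. The algorithm shares a feature with those of Lavasani and Pankratov for non-crossing matching: the oracle describes only how the parts of a solution are nested, and the revealed input identifies the parts. An optimal tour need not have such a structure, so most of our work goes into constructing a nearly optimal tour that does.
\end{abstract}

\section{Introduction}

Imagine that you are placed at a vertex of a connected weighted graph that you have never seen. Whenever you visit a vertex, you learn the identifiers of its neighbors and the weights of the edges leading to them. You move along edges and pay the weight of an edge each time you cross it. Your task is to visit all $n$ vertices and come back. This is \emph{online graph exploration}, the version of the traveling salesperson problem in which the map is discovered while traveling.

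Someone who knows the graph can easily guide you along an optimal tour. There is always such a tour with fewer than $2n$ steps, and each step is described by the rank of the next vertex among the neighbors of the current one. This takes $O(n\log n)$ bits. The question of this paper is how much of this information is needed if the tour may be slightly longer than optimal. In particular, is a constant number of bits per vertex enough to get within one percent of the optimum?

The model is due to Kalyanasundaram and Pruhs~\cite{KP}, who gave a $16$-competitive algorithm for planar graphs. Megow et al.~\cite{MMS} obtained constant ratios for bounded genus and for a bounded number of distinct weights. On general graphs, the $O(\log n)$ ratio of Nearest Neighbor~\cite{RSL} was improved only in 2026, first to a sublogarithmic ratio~\cite{BalSub,Klimm} and then to a constant by Balig\'acs, Coester and Zbysi\'nski~\cite{BCZ}. On the other hand, no deterministic algorithm has ratio below $4$~\cite{Bal4}. A deterministic agent that wants to get close to the optimum therefore needs outside information.

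Advice complexity~\cite{BKKKM,EFKR} measures such information by the number of bits that the algorithm receives from an oracle that knows the input; see~\cite{survey} for a survey. It has been studied for the exploration of trees~\cite{FIP}, for anonymous graphs~\cite{GP}, and for finding a single target~\cite{KKKS}. Exploration with possibly wrong predictions is considered in~\cite{ELMNS}. For our problem, the following bounds are known:
\begin{itemize}
\item optimality requires $\Omega(n\log n)$ bits~\cite{DKM};
\item $O(n)$ bits suffice for competitive ratio $6+\eps$~\cite{DKM};
\item $O(n+|E|)$ bits suffice for optimality on a graph with edge set $E$~\cite{BFU}, which improves on $O(n\log n)$ for sparse graphs.
\end{itemize}
Now that some constant ratio is possible without advice, the main gap in this picture concerns small ratios. To our knowledge, no bound better than $O(n\log n)$ has been published for any ratio below $4$ on general graphs.

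We close this gap near ratio $1$. Our main result (Theorem~\ref{thm:upper}) is a $(1+\eps)$-competitive algorithm with $O(n\log(1/\eps))$ bits of advice for arbitrary nonnegative weights. Theorem~\ref{thm:lower} gives a matching lower bound. Together with the simple $O(n\log n)$ bound, they show that the advice complexity of ratio $1+\eps$ is
\[
\Theta\bigl(n\log\min\{n,1/\eps\}\bigr)\qquad\text{for all } n\ge 2^7 \text{ and } 0\le\eps\le 2^{-7},
\]
where the hidden constants are absolute. Table~\ref{tab:results} compares the old and new bounds.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c||c|c|}
\hline
Competitive ratio & Previous LB & New LB & Previous UB & New UB\\
\hline
$1$ & $\Omega(n\log n)$ & -- & $O(n\log n)$ & --\\
\hline
$1+\eps$, $\ 1/n\le\eps\le 2^{-7}$ & -- & $\Omega(n\log(1/\eps))$ & $O(n\log n)$ & $O(n\log(1/\eps))$\\
\hline
any constant in $(1,4)$ & -- & -- & $O(n\log n)$ & $O(n)$\\
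\hline
\end{tabular}
\caption{Advice complexity of exploring general undirected graphs.}
\label{tab:results}
\end{table}

Conceptually, our algorithm resembles the way Lavasani and Pankratov~\cite{LP} reduce the advice for non-crossing matching in convex position from order $n\log n$ to about $2n$ bits. Their oracle never names a partner. It sends a nesting pattern, in the form of a binary tree or a Dyck word, and the revealed points show which object occupies each place in the pattern. In their $ASAPMatching$ algorithms the oracle does not even insist on a solution of its own, but supports the one that a greedy rule finds. Both features have analogues here. Our oracle trades an optimal tour for a slightly longer one that consists of closed subtours nested like parentheses. It marks where the parentheses open, and wherever the agent has too many choices, it lets a greedy rule pick the next vertex. Exploration adds a difficulty that is absent from~\cite{LP}: the order in which the input is revealed depends on the solution itself. We make the greedy rule independent of that order by having the agent first inspect a small sample of each dense region. This is cheap precisely because the region is dense.

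Several tools are borrowed. The greedy rule comes from deferred acceptance with discrete prices~\cite{CK}, which is closely related to the auction algorithm~\cite{Bertsekas}. Our sampling argument is of the kind used by Karger, Klein and Tarjan~\cite{KKT}, and guiding an online matching by a sample goes back to Devanur and Hayes~\cite{DH}. We connect a dominating set as in~\cite{DM}, and we patch a cycle cover into a tour in the spirit of~\cite{Karp}. Communicating the scale of the weights relative to an observed edge follows~\cite{DKM}. The lower bound chains small triangular graphs, as D\"urr, Konrad and Renault~\cite{DKR} do for bipartite matching. We prove everything we need from these sources, apart from the existence of standard integer codes.

Section~\ref{sec:prelim} fixes the model and notation. The algorithm is developed in Section~\ref{sec:upper}, and the lower bound is proved in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} lists open problems.

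\section{Preliminaries}\label{sec:prelim}

\subsection{Online Graph Exploration}

An instance is a connected simple undirected graph $G=(V,E)$ on $n\ge2$ vertices, with weights $w:E\to\mathbb{R}_{\ge0}$ and a start vertex $s$. Vertices have distinct integer identifiers. Initially the agent knows nothing about $G$, not even $n$. A vertex is \emph{seen} once it or one of its neighbors has been visited. A \emph{tour} is a closed walk from $s$ through all vertices, and $OPT$ is the least weight of a tour. An algorithm is (strictly) \emph{$\rho$-competitive} if it always walks a tour of weight at most $\rho\cdot OPT$.

\begin{fact}\label{fact:short}
Every instance has an optimal tour with at most $2n-2$ steps.
\end{fact}
\begin{proof}
Take an optimal tour with the fewest steps. Its edges form a connected Eulerian multigraph on $V$. Fix a spanning tree of this multigraph. If at least $n$ edges lie outside the tree, they contain a cycle, possibly of length two. Deleting that cycle leaves a connected Eulerian multigraph, and hence a tour with fewer steps and no larger weight. So at most $n-1$ edges lie outside the tree.
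\end{proof}

\subsection{Online Algorithms with Advice}

We use the tape model~\cite{BKKKM}. An oracle that knows the instance writes an infinite bit string, and the deterministic agent reads a prefix of it as it goes. The advice complexity is the largest number of bits read on an instance with $n$ vertices. The parameter $\eps$ is known to both parties, and neither is computationally restricted.

Our advice consists of one self-delimiting string per vertex, called its \emph{card}. The agent first reads the card of $s$. On each visit it reads the cards of all newly seen vertices, in the order of their identifiers. Once the cards are fixed, the oracle can simulate the agent and write them on the tape in the order in which they will be read. Thus we may assume that the agent knows the card of every seen vertex.

\subsection{Dyck Words and Short Codes}

A \emph{Dyck word} is a balanced string of parentheses. A depth-first search (DFS) of a connected graph with $t$ nodes crosses $2(t-1)$ edges before it is back at its root, and its forward and backward moves spell a Dyck word. The pattern of such a search therefore takes only $O(t)$ bits, although naming the nodes would take about $t\log t$.

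Logarithms are binary unless a base is shown. We write integers in the Elias gamma code~\cite{Elias} with a sign bit, so an integer $x$ takes $O(1+\log(1+|x|))$ bits. Concavity of the logarithm gives the following.

\begin{fact}\label{fact:code}
At most $k$ integers whose absolute values sum to at most $Y$ take $O(k\log(2+Y/k))$ bits in total.
\end{fact}

\section{\texorpdfstring{$O(n\log(1/\eps))$}{O(n log(1/eps))} Upper Bound}\label{sec:upper}

In this section we present the $NestedTour$ algorithm. It has an integer parameter $M\ge2$, which will be of order $1/\eps$. Until Subsection~\ref{ssec:real} we assume that the weights are positive integers. We denote them by $c$ and write $W=OPT$.

The oracle begins with an optimal tour. A step for which the agent has few candidates is described directly. The remaining steps are grouped into clusters, each with a small connected backbone (Subsection~\ref{ssec:clusters}). Within a cluster, the oracle rematches the starts and ends of the steps by a greedy rule (Subsection~\ref{ssec:greedy}), which the agent can evaluate after inspecting a sample (Subsection~\ref{ssec:sample}). Rematching may break the tour into cycles. We show that these can be cheaply nested into a single tour (Subsection~\ref{ssec:nest}), and then we assemble the algorithm (Subsection~\ref{ssec:alg}).

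\subsection{Ports and Clusters}\label{ssec:clusters}

Fix an optimal tour $v_0=s,v_1,\ldots,v_m=s$ with $m\le2n-2$. We call the indices $0,\ldots,m-1$ \emph{stops} and treat them modulo $m$. Stop $i$ is located at $v_i$. \emph{Step} $i$ leads from stop $i$ to stop $i+1$ and has weight $c_i=c(v_iv_{i+1})$. It has two \emph{ports}: a \emph{tail}, which belongs to stop $i$, and a \emph{head}, which belongs to stop $i+1$. So every stop has one tail and one head.

The card of a vertex lists the stops located there, without revealing their indices. Stop $0$ comes first on the card of $s$. The \emph{name} of a port consists of the identifier of its vertex, the position of its stop on the card, and a bit that tells tails from heads. We compare ports lexicographically by name and write $p<p'$.

The \emph{band} of step $i$ is $\beta(i)=\lfloor\log_M c_i\rfloor$. For $j\ge0$, let $n_j$ be the number of steps of band at least $j$. Number these steps $1,\ldots,n_j$ in increasing order of $i$, and let $\kappa_j(i)$ be the number of step $i$ modulo $M^2$. Put $\kappa_{-1}(i)=0$. The \emph{type} of step $i$ is
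\[
\bigl(c_i,\ \kappa_{\beta(i)}(i),\ \kappa_{\beta(i)-1}(i)\bigr).
\]
The two counters will matter only in Subsection~\ref{ssec:nest}. Ports inherit the weight and type of their step, and these are written on the cards. For a set $X$ of ports, $c(X)$ denotes their total weight. The total weight of all ports is $2W$.

The \emph{port graph} $H$ joins a tail and a head if they have the same type and their vertices are joined in $G$ by an edge whose weight is the weight of these ports. In particular, the two ports of a step are adjacent. We say that the agent visits a port when it visits its vertex. At that moment it knows all neighbors of the port in $H$. A walk in $H$ is also a walk in $G$, and each of its edges costs the common weight of its ports. From now on, adjacency of ports refers to $H$.

A port is \emph{heavy} if it has at least $M^2$ neighbors, and \emph{light} otherwise. A step is \emph{dense} if both of its ports are heavy, and \emph{sparse} otherwise. For the tail $p$ of a sparse step, the card stores the position of its head, in the order of names, among the neighbors $q$ of $p$ such that $p$ or $q$ is light. Since $H$ has at most $2mM^2$ edges with a light end,
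\begin{equation}\label{eq:sparse}
\text{the positions stored for sparse steps sum to at most } 2mM^2.
\end{equation}
For dense steps we construct a backbone.

\begin{lemma}\label{lem:backbone}
There is a set $R$ of ports with $c(R)\le 12W/M$ and the following properties.
\begin{enumerate}
\item[(a)] Every heavy port has neighbors in exactly one component of the induced subgraph $H[R]$.
\item[(b)] For the two ports of a dense step, this component is the same.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose each port independently with probability $1/M$. For every heavy port without a chosen neighbor, add one of its neighbors. This happens to a given heavy port with probability at most $(1-1/M)^{M^2}\le e^{-M}\le1/M$, and adjacent ports have equal weights. So the resulting set has expected weight at most $4W/M$. Let $R$ initially be such a set of weight at most $4W/M$. Every heavy port has a neighbor in it.

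If some heavy port has neighbors in two components of $H[R]$, add it to $R$. Otherwise, if some dense step violates (b), add both of its ports. Each operation adds at most two ports, creates no component, and merges at least two components. Hence the process ends, and (a) and (b) then hold.

For a component $C$ of $H[R]$, let $c_C$ be the common weight of its ports. The added ports have the same weight as the ports of the components they merge. So $c(R)+2\sum_C c_C$ never increases, and its initial value is at most $3\cdot4W/M$.
\end{proof}

We assign each dense step to the component given by Lemma~\ref{lem:backbone}. A component $C$ that receives at least one step is a \emph{cluster}. Let $k_C$ be the number of its steps, let $T_C$ and $S_C$ be their tails and heads, and let $c_C$ be their common weight. The band of $C$ is the band of these steps. We have
\begin{equation}\label{eq:sizes}
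\sum_C c_C|C|\le \frac{12W}{M},\qquad \sum_C c_Ck_C\le W,\qquad \sum_C|C|\le2m,\qquad \sum_C k_C\le m .
\end{equation}
The card records for each port whether it is heavy, whether its step is dense, and whether it lies in $R$. An agent at a port of $T_C\cup S_C$ can therefore enter $C$ and search it by DFS. By Lemma~\ref{lem:backbone}, the ports of dense steps that it finds adjacent to $C$ are exactly those of $T_C\cup S_C$.

\subsection{Greedy Rematching}\label{ssec:greedy}

Fix a cluster $C$ and abbreviate $T=T_C$, $S=S_C$ and $k=k_C$. Let $H_C$ be the graph on $C\cup T\cup S$ formed by the edges of $H$ between these ports that have at least one end in $C$. This graph is connected, and the agent knows it after a DFS of $C$. Let $d(\cdot,\cdot)$ be the distance in $H_C$, counted in edges. For $p\in T$ and $q\in S$, define
\[
\ell(p,q)=1+\min\{d(x,q): x\in C\cup T\cup S \text{ is adjacent to } p \text{ in } H\}.
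\]
An agent that knows $H_C$ and has visited $p$ can compute $\ell(p,q)$ for every $q\in S$. From $p$ it can walk to $q$ at cost $c_C\,\ell(p,q)$. Moreover,
\begin{equation}\label{eq:ell}
\ell(p,q)=1 \text{ if } p,q \text{ form a step},\qquad |\ell(p,q)-\ell(p,q')|\le d(q,q') \text{ for all } q,q'\in S .
\end{equation}

Given integer \emph{prices} $\pi:S\to\mathbb{Z}$, each tail $p$ \emph{ranks} the heads by increasing value of $M\ell(p,q)+\pi(q)$, breaking ties by name. Given also a bijection $\mu:T\to S$, we say that $p$ \emph{skips} $q$ if it ranks $q$ before $\mu(p)$.

\begin{lemma}\label{lem:prices}
There are integer prices $\pi$ and a bijection $\mu:T\to S$ such that:
\begin{enumerate}
\item[(a)] if $p$ skips $q$, then $\mu^{-1}(q)<p$;
\item[(b)] $\sum_{p\in T}\ell(p,\mu(p))\le(1+1/M)k$;
\item[(c)] $|\pi(q)-\pi(q')|\le Md(q,q')+1$ for all $q,q'\in S$.
\end{enumerate}
\end{lemma}

Part (a) says that $\mu$ is the matching obtained when the tails, in the order of their names, each take their best remaining head.

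\begin{proof}
A \emph{bid} is a pair $(q,z)$ with $q\in S$ and an integer price $z\ge0$. Each tail $p$ orders the bids by increasing $M\ell(p,q)+z$, breaking ties by the name of $q$. Initially all tails are unmatched. As long as some tail is unmatched, it submits the first bid in its order that it has not submitted before. Among all bids it has received, a head holds the one with the highest price. In case of a tie, it holds the bid of the tail with the smallest name. A tail is matched when its latest bid is held.

A head that has received a bid holds one from then on. So while some tail is unmatched, some head $q_0$ has received no bid, and the next bid comes no later than $(q_0,0)$ in the order of its sender. Every submitted bid thus has price at most $M\max\ell$, and the process ends. Let $\mu$ be the final matching, and let $\pi(q)$ be the price held by $q$. Each tail $p$ has submitted exactly the bids up to and including $(\mu(p),\pi(\mu(p)))$ in its order.

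If $p$ skips $q$, then $p$ submitted $(q,\pi(q))$, but $q$ holds a bid of another tail at the same price. That tail has a smaller name, which proves (a).

No tail submitted $(q,\pi(q)+1)$, since $q$ would then hold a higher price. Hence, for all $p\in T$ and $q\in S$,
\begin{equation}\label{eq:slack}
M\ell(p,\mu(p))+\pi(\mu(p))\le M\ell(p,q)+\pi(q)+1 .
\end{equation}
Sum \eqref{eq:slack} over the $k$ steps $(p,q)$ of the cluster. Every price occurs once on each side, and $\ell(p,q)=1$ by \eqref{eq:ell}. This gives (b). For (c), apply \eqref{eq:slack} to the tail $p=\mu^{-1}(q)$ and the head $q'$. By \eqref{eq:ell},
\[
\pi(q)-\pi(q')\le M\bigl(\ell(p,q')-\ell(p,q)\bigr)+1\le Md(q,q')+1 .
\]
Exchanging $q$ and $q'$ completes the proof.
\end{proof}

The rankings depend only on differences of prices, and these are cheap to store. List the heads of $S$ in the order in which they are discovered by a DFS of $H_C$ that makes all its choices by name. The card of each head other than the first stores its price minus the price of the previous head. The search crosses fewer than $2(|C|+2k)$ edges. By Lemma~\ref{lem:prices}(c), the absolute values of the stored numbers sum to at most $2M(|C|+2k)+k$. Summing over all clusters and using \eqref{eq:sizes},
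\begin{equation}\label{eq:prices}
\text{the absolute values of all stored price differences sum to at most } 9Mm .
\end{equation}

\subsection{Recovering the Matching from a Sample}\label{ssec:sample}

We keep the cluster $C$ fixed. The agent cannot simply run the greedy rule, because it does not meet the tails in the order of their names. However, by Lemma~\ref{lem:prices}(a), a tail that skips $q$ proves that $q$ is unavailable to all tails with larger names. We show that a small sample of tails supplies most of the proofs that the agent needs.

Suppose that every tail $p\in T$ has an integer \emph{level} $\lambda(p)\ge0$. The tails of positive level form the \emph{sample} $A_C$. A head $q$ is \emph{ruled out for} $p$ if it is skipped by some tail $p'$ with $p'<p$ and $\lambda(p')>\lambda(p)$. Let $r(p)$ be the number of heads that $p$ skips and that are not ruled out for $p$.

The head $\mu(p)$ is never ruled out for $p$, since every tail that skips it is larger than $p$. Therefore
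\begin{equation}\label{eq:decode}
\mu(p) \text{ is at position } r(p)+1 \text{ in the ranking of } p \text{ among the heads not ruled out for } p .
\end{equation}

\begin{lemma}\label{lem:sample}
The levels can be chosen so that $|A_C|\le4k/M$ and
\[
\sum_{p\in T}\bigl(\lambda(p)+\log(1+r(p))\bigr)\le 2k(\log M+4).
\]
\end{lemma}
\begin{proof}
Put $a_j=2^{-j}/M$. Draw the levels independently with $\Pr[\lambda(p)>j]=a_j$ for all $j\ge0$. Then $\mathbb{E}|A_C|=k/M$ and $\mathbb{E}\lambda(p)=2/M\le1$.

Fix a head $q$, and let $p_1<p_2<\cdots$ be the tails that skip it. This list does not depend on the levels. The head $q$ is counted in $r(p_i)$ exactly when none of $p_1,\ldots,p_{i-1}$ has a higher level than $p_i$. Given $\lambda(p_i)=j$, this has probability $(1-a_j)^{i-1}$. So the expected contribution of $q$ to $\sum_p a_{\lambda(p)}r(p)$ is at most
\[
\sum_{j\ge0}\Pr[\lambda=j]\;a_j\sum_{i\ge1}(1-a_j)^{i-1}=\sum_{j\ge0}\Pr[\lambda=j]=1 .
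\]
Summing over $q$ gives $\mathbb{E}\sum_p a_{\lambda(p)}r(p)\le k$.

For $0<a\le1$ and $r\ge0$ we have $\log(1+r)\le\log(1/a)+\log(1+ar)\le\log(1/a)+2ar$. Taking $a=a_{\lambda(p)}$ yields
\[
\lambda(p)+\log(1+r(p))\le 2\lambda(p)+\log M+2a_{\lambda(p)}r(p).
\]
The sum in the statement thus has expectation at most $k(\log M+4)$. By Markov's inequality, the two claimed bounds fail with probability at most $1/4$ and $1/2$, respectively. Some choice of levels satisfies both.
\end{proof}

The card of every $p\in T$ stores $\lambda(p)$ and $r(p)$. To \emph{scout} $C$ from a tail $p\in T$, the agent moves to a neighbor of $p$ in $C$ and performs a DFS of $C$. During the search it makes one detour to each tail of $A_C$ and back, and at the end it returns to $p$. This takes at most $2|C|+2|A_C|$ moves. By \eqref{eq:sizes} and Lemma~\ref{lem:sample},
\begin{equation}\label{eq:scout}
\text{scouting every cluster once costs at most } 24W/M+8W/M=32W/M .
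\end{equation}

After scouting, the agent knows $H_C$, the prices up to a common additive constant, and the ranking of every sampled tail. It processes the sample by decreasing level. When it reaches a tail $p'$, it knows which heads are skipped by the tails of higher level. So \eqref{eq:decode} gives $\mu(p')$, and with it the heads skipped by $p'$. From then on, the agent can use \eqref{eq:decode} to compute $\mu(p)$ for any $p\in T$ as soon as it visits $p$. The order of these visits is irrelevant.

\subsection{Nesting the Cycles}\label{ssec:nest}

Apply the last two subsections to every cluster, and define a map $\sigma$ on the stops. If step $i$ is sparse, let $\sigma(i)=i+1$. If step $i$ is dense and has tail $p$, let $\sigma(i)$ be the stop to which $\mu(p)$ belongs. For each type, $\sigma$ matches the tails of that type bijectively to the heads of that type. In particular, $\sigma$ is a permutation. By Lemma~\ref{lem:prices}(b),
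\begin{equation}\label{eq:cycles}
\text{walking from } i \text{ to } \sigma(i) \text{ once for every stop } i \text{ costs at most } (1+1/M)W .
\end{equation}

Define a bipartite multigraph $\Gamma$ whose nodes are the cycles of $\sigma$ and the clusters. For each cluster $C$ and each head $q\in S_C$, it has an edge of weight $c_C$ between $C$ and the cycle that contains the stop of $q$. We call this edge the \emph{link} of $q$. The agent can cross it by moving between $q$ and a neighbor of $q$ in $C$.

\begin{lemma}\label{lem:tree}
$\Gamma$ has a spanning tree of weight at most $\sum_C c_C+4W/M$.
\end{lemma}
\begin{proof}
For $j\ge0$, let $\Gamma_j$ consist of all cycles, the clusters of band less than $j$, and the links of these clusters. Let $N_j$ be its number of components. We first prove that
\begin{equation}\label{eq:components}
N_j-1\le n_{j+2}+n_j/M^2 .
\end{equation}

Define $\sigma_j(i)=\sigma(i)$ if $\beta(i)\ge j$, and $\sigma_j(i)=i+1$ otherwise. This is a permutation, because $\sigma$ respects types. For every stop $i$, the $\sigma$-cycles of $i$ and $\sigma_j(i)$ lie in the same component of $\Gamma_j$. This is clear if $\sigma_j(i)=\sigma(i)$. Otherwise step $i$ is dense and belongs to a cluster $C$ of band less than $j$. The heads of the stops $\sigma(i)$ and $i+1$ then both lie in $S_C$, so both cycles are linked to $C$. Since every component of $\Gamma_j$ contains a cycle, $N_j$ is at most the number of cycles of $\sigma_j$.

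If $n_j=0$, then $\sigma_j$ is the original tour and \eqref{eq:components} holds. Otherwise let $i_1<\cdots<i_{n_j}$ be the indices of the steps of band at least $j$. Every cycle of $\sigma_j$ contains some stop $i_a$. From $i_a$ it goes to $i_b+1$, where steps $i_a$ and $i_b$ have the same type. It then follows the original tour to $i_{b+1}$, or to $i_1$ if $b=n_j$.

One cycle of $\sigma_j$ contains $i_1$, and at most $n_{j+2}$ cycles contain a stop $i_a$ with $\beta(i_a)\ge j+2$. On any other cycle we always have $b\ne n_j$ and $\beta(i_a)\in\{j,j+1\}$. For both of these bands $\kappa_j$ is part of the type, so $b\equiv a\pmod{M^2}$. The index $a$ therefore increases by one modulo $M^2$ from each such stop to the next, and the cycle contains at least $M^2$ of them. There are at most $n_j/M^2$ cycles of this kind, which proves \eqref{eq:components}.

We now build the tree band by band. The graph $\Gamma_0$ has no edges. Given a maximal spanning forest of $\Gamma_j$, attach each cluster $C$ of band $j$ by one of its links, at weight $c_C$. At most $N_j-1$ further links extend the result to a maximal spanning forest of $\Gamma_{j+1}$. They belong to clusters of band $j$, so each weighs less than $M^{j+1}$. For large $j$ we have $\Gamma_j=\Gamma$ and $n_j=0$, so we end with a spanning tree of $\Gamma$. By \eqref{eq:components}, the further links weigh at most
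\[
\sum_{j\ge0}\bigl(M^{j+1}n_{j+2}+M^{j-1}n_j\bigr)
=\sum_{i=0}^{m-1}\Bigl(\sum_{j=0}^{\beta(i)-2}M^{j+1}+\sum_{j=0}^{\beta(i)}M^{j-1}\Bigr)
\le\sum_{i=0}^{m-1}4M^{\beta(i)-1}\le\frac{4W}{M}
\]
in total, where we used $M\ge2$ and $M^{\beta(i)}\le c_i$.
\end{proof}

Root this tree at the cycle that contains stop $0$. A head whose link is in the tree is an \emph{exit} if its cycle is the parent of its cluster, and an \emph{entry} if its cluster is the parent of its cycle. The cards mark the exits and entries.

\subsection{The Algorithm for Integer Weights}\label{ssec:alg}

The agent traverses the tree of Lemma~\ref{lem:tree} recursively, as shown in Algorithm~\ref{alg:main}. The calls and returns of $Follow$ and $Open$ spell a Dyck word. As in~\cite{LP}, the oracle conveys only this pattern, here by marking the places where parentheses open. The graph itself tells the agent which cycle or cluster it has entered and when the parenthesis closes.

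\begin{algorithm}[h]
\caption{$NestedTour$ algorithm.}\label{alg:main}
\begin{algorithmic}
\Procedure{$NestedTourOracle$}{}
\State fix an optimal tour with at most $2n-2$ steps, and compute the types and $H$
\State choose $R$ by Lemma~\ref{lem:backbone}
\State for each cluster, choose $\pi$ and $\mu$ by Lemma~\ref{lem:prices}, and then $\lambda$ by Lemma~\ref{lem:sample}
\State choose a tree by Lemma~\ref{lem:tree}, and mark its exits and entries
\State write the cards in the order in which the agent will read them
\EndProcedure
\Statex
\Procedure{$NestedTourAlgorithm$}{}
\State $Follow(\text{the first stop on the card of } s)$
\EndProcedure
\Statex
\Procedure{$Follow$}{$i_0$}
\State $i\gets i_0$
\Repeat
\If{the head $q$ of stop $i$ is an exit}
\State $Open(q)$
\EndIf
\If{step $i$ is dense and its tail has no neighbor in a scouted cluster}
\State scout the cluster of step $i$
\EndIf
\State compute $\sigma(i)$, walk there, and set $i\gets\sigma(i)$
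\Until{$i=i_0$}
\EndProcedure
\Statex
\Procedure{$Open$}{$q$}
\State move to a neighbor of $q$ in its cluster $C$, and start a DFS of $C$
\For{each entry $q'\in S_C$, when the DFS first reaches a neighbor of $q'$}
\State move to $q'$, call $Follow(\text{the stop of } q')$, and move back
\EndFor
\State finish the DFS and move back to $q$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:integer}
On graphs with positive integer weights, $NestedTour$ (Algorithm~\ref{alg:main}) is $(1+65/M)$-competitive and reads $O(n\log M+n\log(2+OPT/n))$ bits of advice.
\end{theorem}
\begin{proof}
We first check that the agent can execute the algorithm. It keeps track of stops and ports by their names, so it does not need their indices. For a sparse step, it finds $\sigma(i)$ from the position stored on the card. For a dense step, the cluster has been scouted, so it finds $\sigma(i)$ as in Subsection~\ref{ssec:sample} and walks there as in Subsection~\ref{ssec:greedy}. The searches use only the flags on the cards of seen vertices.

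Each call ends at the vertex where it began. A call of $Follow$ passes every stop of its cycle once and opens exactly the children of that cycle in the tree. A call of $Open$ follows exactly the children of its cluster. So every cycle is followed once and every cluster is opened once. Every vertex carries a stop, and hence the agent walks a tour.

The walks along the cycles cost at most $(1+1/M)W$ by \eqref{eq:cycles}, and scouting costs at most $32W/M$ by \eqref{eq:scout}. The calls of $Open$ perform one DFS per cluster and cross each link of the tree twice. By Lemma~\ref{lem:tree} and \eqref{eq:sizes}, this costs at most
\[
2\sum_C c_C(|C|-1)+2\Bigl(\sum_C c_C+\frac{4W}{M}\Bigr)\le\frac{32W}{M}.
\]
The total is at most $(1+65/M)W$.

It remains to add up the lengths of the cards, using Fact~\ref{fact:code} and $m<2n$.
\begin{itemize}
\item The numbers of stops per vertex, the flags, and the marks take $O(n)$ bits.
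\item The weights of the ports sum to $2W$, so they take $O(n\log(2+W/n))$ bits.
\item The counters in the types are smaller than $M^2$, so they take $O(n\log M)$ bits.
\item The positions for sparse steps and the price differences take $O(n\log M)$ bits, by \eqref{eq:sparse} and \eqref{eq:prices}.
\item The numbers $\lambda(p)$ and $r(p)$ take $O(n\log M)$ bits, by Lemma~\ref{lem:sample} and \eqref{eq:sizes}.\qedhere
\end{itemize}
\end{proof}

\subsection{Arbitrary Weights}\label{ssec:real}

We now round real weights to multiples of a unit close to $OPT/(Mn)$. The magnitude of this unit is not bounded in terms of $n$, so the oracle cannot simply write it down. Instead, the agent first finds an edge whose weight can serve as a reference.

\begin{theorem}\label{thm:upper}
For every $\eps\in(0,1/2]$ there is a strictly $(1+\eps)$-competitive algorithm for exploring undirected graphs with nonnegative weights that reads $O(n\log(1/\eps))$ bits of advice.
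\end{theorem}
\begin{proof}
Let $M=\lceil134/\eps\rceil$. Call an edge \emph{tiny} if its weight is at most $OPT/(Mn^2)$. Let $X$ be the set of vertices reachable from $s$ through tiny edges. The oracle writes $|X|$.

The agent grows a tree from $s$ in $|X|-1$ rounds. In each round it adds a lightest edge from a visited vertex to an unvisited one, walks along the tree to the new vertex, and returns to $s$. As long as the visited set is a proper subset of $X$, some tiny edge leaves it. So every added edge is tiny, and in the end the visited set is $X$. This phase costs at most $2n^2\cdot OPT/(Mn^2)=2\,OPT/M$. If no edge leaves $X$, the exploration is complete.

Otherwise let $w^*$ be the least weight of an edge leaving $X$, which the agent now knows. No such edge is tiny and every tour uses one, so $OPT/(Mn^2)<w^*\le OPT$. The oracle writes the integer $z$ for which $\eta=2^zw^*$ satisfies
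\[
\frac{OPT}{2Mn}<\eta\le\frac{OPT}{Mn}.
\]
We have $|z|\le\log(2Mn)$. The agent then runs $NestedTour$ afresh from $s$ with the positive integer weights $c(e)=\lfloor w(e)/\eta\rfloor+1$, which it can compute as edges are revealed.

Let $W$ be the optimum for $c$. Since $w(e)\le\eta c(e)\le w(e)+\eta$, Fact~\ref{fact:short} gives
\[
\eta W\le OPT+2n\eta\le(1+2/M)\,OPT .
\]
In particular $W\le4Mn$, so by Theorem~\ref{thm:integer} the total advice is $O(n\log M)=O(n\log(1/\eps))$. The total cost under $w$ is at most
\[
\Bigl(\frac2M+\Bigl(1+\frac{65}M\Bigr)\Bigl(1+\frac2M\Bigr)\Bigr)OPT\le\Bigl(1+\frac{134}M\Bigr)OPT\le(1+\eps)\,OPT .\qedhere
\]
\end{proof}

\section{\texorpdfstring{$\Omega(n\log(1/\eps))$}{Omega(n log(1/eps))} Lower Bound}\label{sec:lower}

In this section we show that the advice in Theorem~\ref{thm:upper} is optimal up to a constant factor. The instances are rings of blocks of size about $1/\eps$. A $(1+\eps)$-competitive agent has to cross half of the blocks without a wasted move, and to do so in one block it has to guess a permutation. We interpret $1/0$ as $\infty$.

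\begin{theorem}\label{thm:lower}
Let $\eps\ge0$ and $x=\min\{n,1/\eps\}\ge2^7$. Every $(1+\eps)$-competitive algorithm reads at least $\frac n8(\log x-6)$ bits of advice on some unweighted graph with $n$ vertices.
\end{theorem}
\begin{proof}
Let $g=\lfloor x/8\rfloor$, so that $g\ge16$ and $g\ge x/16$. A \emph{block} has vertices $a_1,\ldots,a_g,b_1,\ldots,b_g$, and an edge $a_ib_j$ whenever $j\ge i-1$. Its \emph{ends} are $a_1$ and $b_g$. It contains the Hamiltonian path $P=a_1b_1a_2b_2\cdots a_gb_g$. Exchanging $a_i$ with $b_{g+1-i}$ for all $i$ is an automorphism that reverses $P$.

The path $P$ is the only Hamiltonian path from $a_1$ to $b_g$. Indeed, suppose that such a path agrees with $P$ up to $a_i$, where $i<g$. The vertex $b_i$ needs two neighbors on the path, and they must be among $a_1,\ldots,a_{i+1}$. The vertices $a_1,\ldots,a_{i-1}$ already have all their neighbors on the path. So the path continues with $b_i,a_{i+1}$.

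Take $t=\lfloor(n-1)/(2g)\rfloor$ blocks. Since $n\ge8g$, we have $t\ge n/(2g)-1\ge n/(4g)$. Join the end $b_g$ of each block to the end $a_1$ of the next. Close the ring by a path through $n-2gt\ge1$ further vertices, one of which is $s$. This graph is Hamiltonian, so $OPT=n$.

The ends and the vertices outside the blocks get fixed identifiers. Each block has a fixed set of $g-1$ identifiers for $b_1,\ldots,b_{g-1}$ and another for $a_2,\ldots,a_g$. We assign each of these sets by a uniformly random bijection, all independently. A block is a \emph{success} for a run of the agent if, after entering it for the first time, the agent immediately traverses $P$ or its reverse.

We claim that every tour with at most $(1+\eps)n$ moves has at least $t/2$ successes. Call a move a \emph{repeat} if it arrives at a vertex visited before. There are at most $\eps n+1$ repeats, and the last one arrives at $s$. So repeats arrive in at most $\eps n\le n/(8g)\le t/2$ blocks. In any other block, the maximal portions of the tour inside the block are disjoint simple paths that cover it. Each begins and finishes at an end of the block. A portion that contains $b_1$ must use both ends, so it is the only portion. It is therefore $P$ or its reverse, and the claim follows.

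Next, fix the content of the advice tape, so that the agent is deterministic. Condition on its run up to the first entry into a new block and on all identifiers in the blocks entered earlier. This determines which earlier blocks are successes, and it leaves the assignment in the new block uniform. By symmetry, assume that the agent enters at $a_1$. Suppose that it has followed $P$ up to $a_i$, where $i<g$. Each vertex that it has visited is adjacent to all of $b_i,\ldots,b_{g-1}$ or to none of them. Their identifiers are thus still in uniformly random order, and the next move goes to $b_i$ with probability at most $1/(g-i)$. Hence the new block is a success with conditional probability at most $1/(g-1)!$.

Take a union bound over the sets of positions that the successes may have in the order of first entries. It shows that the probability of at least $t/2$ successes is at most $2^t((g-1)!)^{-t/2}$.

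Suppose that the algorithm reads at most $B$ bits on all these instances. On each of them, one of $2^B$ fixed tapes produces at least $t/2$ successes. Therefore $2^{B+t}((g-1)!)^{-t/2}\ge1$. From $g!\ge(g/e)^g$ and $\log g+2\le g/2$ we obtain $\log((g-1)!)-2\ge g(\log g-2)$. Thus
\[
B\ge\frac t2\bigl(\log((g-1)!)-2\bigr)\ge\frac{tg}{2}(\log g-2)\ge\frac n8(\log x-6).\qedhere
\]
\end{proof}

For $x\ge2^7$ we have $\log x-6\ge\frac17\log x$, so the bound is $\Omega(n\log x)$. Allowing an additive constant in the definition of the competitive ratio would not affect it, since all edges can be given a large common weight.

\section{Conclusion}\label{sec:conclusion}

We determined the advice complexity of $(1+\eps)$-competitive graph exploration to be $\Theta(n\log\min\{n,1/\eps\})$ for $\eps\le2^{-7}$. In particular, a constant number of bits per vertex suffices for every fixed ratio above $1$, even though optimality requires logarithmically many. Our bounds match only up to a constant factor, which we did not try to optimize.

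\begin{openproblem}
What is the leading constant in front of $n\log(1/\eps)$ as $\eps$ tends to zero?
\end{openproblem}

Ratios up to $1+2^{-7}$ require linear advice by Theorem~\ref{thm:lower}, whereas some constant ratio requires none~\cite{BCZ}. We do not know where the transition takes place.

\begin{openproblem}
What is the best competitive ratio achievable with $o(n)$ bits of advice?
\end{openproblem}

Both scouting and nesting rely on the agent being able to walk back along an edge, so our proof does not cover directed graphs. There the bound $O(n+|E|)$ for optimality still applies~\cite{BFU}, but it is not linear in $n$ for dense graphs.

\begin{openproblem}
Do $O(n)$ bits of advice give a ratio close to $1$ on strongly connected directed graphs?
\end{openproblem}

\end{document}
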